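\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[equation]{Examples}
\newtheorem{rem}[equation]{Remark}
\newcommand{\subs}[1]{\par\medskip\refstepcounter{equation}%
\noindent\textbf{(\theequation)\quad #1.}\enspace}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\hW}{\widehat W}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Reptile simplices of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $S$ be a simplex of dimension $d\ge 3$ in Euclidean space. It is called a
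\emph{$k$-reptile} if it can be dissected into $k\ge 2$ mutually congruent
simplices similar to $S$. Mirror images are allowed. The standard examples are
the Hill simplices \cite{Hi}, \cite{D}. Up to isometry, these are the simplices
$\{1\ge x_1\ge\dots\ge x_d\ge 0\}$, where $\R^d$ carries any inner product
invariant under permutations of the coordinates. They are $m^d$-reptiles for
all $m\ge 2$.

Few other reptile simplices are known. Hertel \cite{He} conjectured that there
are none for $d=3$, but two tetrahedra occurring in the work of Liu and Joe
\cite{LJ} refute this. Maehara extended these examples to all dimensions (see
\cite[Sect.\,1]{KP} for an account). His simplices are
\[
  H^i_d=\{x\in\R^d \mid x_1\ge\dots\ge x_d\ge 0,\ \ x_1+x_{i+1}\le 1\},
  \qquad 0\le i\le d-1 .
\]
Repeated bisection shows that they are $m^d$-reptiles for even $m$. Kyn\v cl
and Pat\'akov\'a dealt with all $m$ for $i\le 2$ and posed the following
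question \cite[Problem\,1]{KP}:

\smallskip
\emph{Is $H^i_d$ an $m^d$-reptile when $3\le i\le d-1$ and $m\ge 3$ is odd?}
\smallskip

We prove that the answer is yes, and that the same holds for a larger class of
simplices. Let us say that $S$ is \emph{of classical type} if there is a root
system of type $\mathbf A_d$, $\mathbf B_d$, $\mathbf C_d$ or $\mathbf D_d$
such that each facet of $S$ is orthogonal to one of its roots. Our main result,
Theorem~\ref{main}, is that
\begin{center}
\emph{a simplex of classical type is a $k$-reptile if and only if $k=m^d$ with
$m\in\Z$, $m\ge 2$.}
\end{center}
For $d=5$ and $d\ge 9$, this covers every simplex for which the linear parts of
the facet reflections generate a finite group. It gives
$\lfloor (d+1)^2/4\rfloor$ pairwise non-similar reptile simplices in
dimension~$d$, of which $d$ are Maehara's. The proof groups the alcoves of an
affine Weyl group into joins of two cubes and a simplex, and then triangulates
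the cubes in a way that depends on $m$.

These simplices have two further properties which, to our knowledge, are new.
In Section~\ref{symm}, we show that for $d\ge 14$ the simplex $H^3_d$ tiles
$\R^d$ facet-to-facet, but no such tiling is tile-transitive. For a suitable
$i$, the number of orbits of tiles required by $H^i_d$ grows exponentially with
$d$. In Section~\ref{deform}, we deform one of the four-dimensional simplices
into a one-parameter family of reptile simplices, none of which is a Hill
simplex.

\section{Notation and preliminaries}\label{prelim}

\subs{Walls and alcoves}
Throughout, $d\ge 3$ and $e_1,\dots,e_d$ is the standard basis of $\R^d$. It is
orthonormal, except in Section~\ref{deform}. The root system $\mathbf C_d$
consists of the long roots $\pm 2e_p$ and the short roots $\pm e_p\pm e_q$. The
\emph{walls} are the hyperplanes $2x_p=n$ and $x_p\pm x_q=n$, where $n\in\Z$
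and $p\ne q$. The reflections in the walls generate the affine Weyl group
$\hW$, which consists of the signed permutations of the coordinates followed by
translations in $\Z^d$. The walls cut $\R^d$ into closed simplices, the
\emph{alcoves}, which $\hW$ permutes simply transitively. One of them is
\[
   \ca=\{\half\ge x_1\ge\dots\ge x_d\ge 0\}.
\]
Solid angles are normalised so that the Weyl chamber $x_1\ge\dots\ge x_d\ge 0$
has angle $1$. Then the angle of $\ca$ is $1$ at the vertices $0$ and
$(\half,\dots,\half)$, and is at least $1$ at the other vertices.

A tiling of a convex set is \emph{facet-to-facet} if each facet of a tile
either lies in the boundary of the set or is a facet of another tile. A
\emph{Kuhn simplex} of a cube is the convex hull of a shortest edge path
between two opposite vertices. The symmetry group of the cube is transitive on
its Kuhn simplices.

\subs{Simplices of classical type}
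The $d+1$ inward normals of a $d$-simplex satisfy a unique linear relation, up
to a scalar, and all its coefficients are positive. The normals determine the
simplex up to translation and dilation. Since no proper subset of them is
dependent, they cannot be split into two non-empty mutually orthogonal sets.
Hence, if the corresponding linear reflections generate a finite group, this
group is irreducible of rank $d$. For $d=5$ and $d\ge 9$, the simplex is then
of classical type.

For integers $i,j\ge 0$ with $i+j\le d-1$, set
\[
  H^{i,j}=\{x\in\R^d\mid x_1\ge\dots\ge x_d,\ \
   x_1+x_{i+1}\le 1,\ \ x_{d-j}+x_d\ge 0\}.
\]
These restrictions on the superscripts are always assumed. We have
$H^{0,0}=\ca$ and $H^{i,0}=H^i_d$. The substitution
$x_p\mapsto\half-x_{d+1-p}$ takes $H^{i,j}$ to $H^{j,i}$. The relation between
the inward normals is
\begin{equation}\label{relation}
  -(e_1+e_{i+1})+\sum_{p=1}^{d-1}n_p(e_p-e_{p+1})+(e_{d-j}+e_d)=0,
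\end{equation}
where $n_p=2$ for $i<p<d-j$, and $n_p=1$ otherwise.

A facet is called long or short according to the root orthogonal to it. The
only possible long facets are $x_1=\half$ (if $i=0$) and $x_d=0$ (if $j=0$).
The unit normals of a polytope, weighted by the volumes of its facets, sum to
zero. So \eqref{relation} shows that, up to a common factor,
\begin{equation}\label{volumes}
  \text{the volume of a facet is }
  \begin{cases}
    \sqrt2 & \text{for a long facet},\\
    2      & \text{for the $d-1-i-j$ short facets with $n_p=2$},\\
    1      & \text{for the other short facets}.
  \end{cases}
\end{equation}

Simplices generating discrete reflection groups were classified by Felikson
and Tumarkin \cite{FT}. We need only the classical case, and include a proof to
have it in the above coordinates.

\begin{lem}\label{normalform}
A simplex of classical type is similar either to an alcove of type
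$\mathbf A_d$ or to some $H^{i,j}$.
\end{lem}

\begin{proof}
In type $\mathbf A_d$, regard an inward normal $e_p-e_q$ as an arrow from $p$
to $q$ in $\{0,\dots,d\}$. The positive relation forces a directed cycle. The
roots along it sum to zero, so it uses all $d+1$ arrows. These are the normals
of an alcove.

In the other types, we may take the inward normals to be roots of
$\mathbf C_d$. Form a graph on $\{1,\dots,d\}$, with an edge $pq$ for a normal
$\pm e_p\pm e_q$ and a loop at $p$ for a normal $\pm2e_p$. Thus an edge has a
sign at each of its ends. Because the normals span $\R^d$ and form a minimal
dependent set, the graph is connected and each vertex lies on at least two
edges. At a vertex of degree two, the two edges have opposite signs, and they
have equal coefficients in the relation.

As there are $d+1$ edges, the graph consists either of two vertices $p,q$
joined by three paths, or of two cycles joined by a path. Here a cycle may be a
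loop or a double edge, and the joining path may have length zero. In the first
case, the roots along each of the three paths sum to $\pm e_p\pm e_q$. Two of
these sums are proportional, which contradicts minimality.

In the second case, number the vertices so that the cycles are $1,\dots,a$ and
$b,\dots,d$, and the path is $a,\dots,b$, where $a\le b$. The sum of the roots
in the first cycle is a multiple of $e_a$, and it is non-zero by minimality.
Hence the edges of this cycle at $a$ have the same sign there. The same holds
for the second cycle at $b$. By positivity of the relation, the edges at $a$
outside the first cycle have the opposite sign, and similarly at $b$. So
consecutive edges of the path $1,2,\dots,d$ have opposite signs at their common
vertex. After changing signs of coordinates, these edges are the roots
$e_p-e_{p+1}$. The two remaining roots are then $-(e_1+e_a)$ and $e_b+e_d$, and
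we obtain $H^{a-1,d-b}$.
\end{proof}

\section{Joins of cubes and reptile dissections}\label{joins}

Fix $i$ and $j$. We begin by describing the alcoves of $H^{i,j}$ in terms of a
finite parabolic subgroup of $\hW$. For the simplex cut off from the Weyl
chamber by the short dominant root, which is $H^{1,0}$ in our setting, such a
description is due to Panyushev \cite[Sect.\,2]{P}.

Let $W'\subset\hW$ be generated by the permutations of the first $i$
coordinates, the substitutions $x_p\mapsto 1-x_p$ with $p\le i$, and the signed
permutations of the last $j$ coordinates. Its order is $2^{i+j}\,i!\,j!$. Let
$P$ be the polytope
\begin{equation}\label{cell}
\begin{gathered}
  \half\ge x_{i+1}\ge\dots\ge x_{d-j}\ge 0,\\
  x_{i+1}\le x_p\le 1-x_{i+1}\quad (p\le i),\qquad
  |x_p|\le x_{d-j}\quad (p>d-j).
\end{gathered}
\end{equation}
It is $W'$-stable and contains $\ca$, and each of its points can be moved into
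$\ca$ by $W'$. Thus $P=W'\ca$. It follows that the polytopes $wP$, where
$w\in\hW/W'$, tile $\R^d$. We call them \emph{cells}.

The polytope $P$ is the join of the two cubes
\[
  Q=[0,1]^i\times\{0\}^{d-i},\qquad
  Q'=\{\half\}^{d-j}\times[-\half,\half]^j
\]
and the points $v_l=\half(e_1+\dots+e_l)$ with $i<l<d-j$. Indeed, \eqref{cell}
says that $x$ is a convex combination of a point of $Q$, a point of $Q'$ and
the $v_l$, with weights $1-2x_{i+1}$, $2x_{d-j}$ and $2(x_l-x_{l+1})$. The
group $W'$ fixes the $v_l$ and acts on $Q,Q'$ as the product of their full
symmetry groups.

The simplex $H^{i,j}$ is the part of $P$ in which $x_1\ge\dots\ge x_i$ and
$x_{d-j+1}\ge\dots\ge x_d$. It is therefore the join of a Kuhn simplex of $Q$,
a Kuhn simplex of $Q'$ and the points $v_l$, and it consists of $2^{i+j}$
alcoves.

Given a cell $wP$, let $I$ and $J$ be the sets of coordinate directions of the
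cubes $wQ$ and $wQ'$. They are disjoint, with $\#I=i$ and $\#J=j$. For
$p\in I\cup J$, let $c_p$ be the $p$-th coordinate of the centre of the
respective cube. Then $c_p\in\half+\Z$ for $p\in I$, and $c_p\in\Z$ for
$p\in J$.

\begin{lem}\label{walls}
Let $x$ be an interior point of a cell.
\begin{itemize}
\item[(a)] We have $|x_p-c_p|<\half$ for $p\in I\cup J$.
\item[(b)] If $p\in I$ and $q\notin I$, then $x_p$ is strictly closer to
$\half+\Z$ than $x_q$ is. If $p\in J$ and $q\notin J$, then $x_p$ is strictly
closer to $\Z$ than $x_q$ is.
\item[(c)] If $2x_p=n\in\Z$, then $p\in I\cup J$ and $2c_p=n$. If
$x_p\pm x_q=n\in\Z$ with $p\ne q$, then $p,q$ both lie in $I$ or both lie in
$J$, and $c_p\pm c_q=n$.
\end{itemize}
\end{lem}

\begin{proof}
The assertions are $\hW$-invariant, so we may assume that the cell is $P$. Let
$\|y\|$ be the distance from $y$ to $\Z$. All the inequalities \eqref{cell} are
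strict. Hence the numbers $\|x_p\|$ with $i<p\le d-j$, of which there is at
least one, are distinct and lie in $(0,\half)$. They are smaller than those
with $p\in I$ and larger than those with $p\in J$. Together with \eqref{cell},
this gives (a) and (b).

It also shows that $\|x_p\|\in\{0,\half\}$ forces $p\in I\cup J$, and that
$\|x_p\|=\|x_q\|$ with $p\ne q$ forces $p,q\in I$ or $p,q\in J$. In the
situation of (c), the number $2c_p$ or $c_p\pm c_q$ is thus an integer, and by
(a) it differs from $n$ by less than $1$.
\end{proof}

Now take any function $\eps\colon\half\Z\to\{\pm1\}$. Cut each cell by the
hyperplanes
\begin{equation}\label{cuts}
  \eps(c_p)(x_p-c_p)=\eps(c_q)(x_q-c_q),\qquad
  \text{where $p\ne q$ and either $p,q\in I$ or $p,q\in J$}.
\end{equation}
Write $\ct_\eps$ for the resulting tiling of $\R^d$.

\begin{prop}\label{triang}
$\ct_\eps$ is a facet-to-facet tiling by $\hW$-images of $H^{i,j}$.
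\end{prop}

\begin{proof}
Orient the unit interval with midpoint $c\in\half\Z$ according to the sign
$\eps(c)$. This orients the edges of every axis-parallel unit cube, of any
dimension, with vertices in $\Z^d$ or in $(\half+\Z)^d$. The maximal directed
edge paths of such a cube define Freudenthal's triangulation \cite{F} of it
into Kuhn simplices. Call it the $\eps$-triangulation. It restricts to the
$\eps$-triangulation on each face.

In a cell $wP$, all vertices outside $wQ$ satisfy $x_p=c_p$ for $p\in I$, and
all vertices outside $wQ'$ satisfy $x_p=c_p$ for $p\in J$. So the cuts
\eqref{cuts} produce the join of the $\eps$-triangulations of the two cubes
with the points $wv_l$. Each piece is the image of $H^{i,j}$ under an element
of $wW'$.

A facet of a tile that meets the interior of its cell is shared with another
tile of that cell. Any other facet lies in a facet $K$ of the cell. Since $K$
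lies in a wall, it is also a facet of the reflected cell. Now $K$ is the join
of the cube spanned by its vertices in $\Z^d$, the cube spanned by its vertices
in $(\half+\Z)^d$, and its remaining vertices (any of the three may be absent).
From either side, the triangulation induced on $K$ is obtained from the
$\eps$-triangulations of these cubes. So the two triangulations agree.
\end{proof}

On the cubes of $\Z^d$, constant and alternating orientations give the familiar
triangulations $K_1$ and $J_1$, see \cite{T}. We shall reverse the orientation
at just two places. For $(i,j)=(2,0)$, choosing a diagonal in each square
amounts to the pairing argument of \cite[Sect.\,1]{KP}.

\begin{prop}\label{key}
Let $m\ge1$ be an integer. Suppose that $b\ge j$, and that $a\ge i$ if $m$ is
odd, while $a\ge j$ if $m$ is even. Set
\[
  \eps(c)=1 \ \text{ for } 0\le c\le m/2,\qquad \eps(c)=-1\ \text{ otherwise}.
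\]
Then $mH^{a,b}$ is a union of tiles of $\ct_\eps$.
\end{prop}

\begin{proof}
It suffices to show that no boundary point $x$ of $mH^{a,b}$ is interior to a
tile. Assume the contrary. Then $x$ is interior to a cell and lies on none of
the hyperplanes \eqref{cuts} of this cell. The inequalities defining
$mH^{a,b}$, together with $a+1\le d-b$, give
\begin{equation}\label{range}
   0\le x_{d-b}\le x_{a+1}\le m/2 .
\end{equation}
There are three kinds of facets on which $x$ can lie.

1. Suppose $x_p=x_{p+1}$. By Lemma~\ref{walls}(c), the indices $p,p+1$ both lie
in $I$ or both lie in $J$, and $c_p=c_{p+1}$. Hence $x$ satisfies one of the
equations \eqref{cuts}, a contradiction.

2. Suppose $x_1+x_{a+1}=m$. By Lemma~\ref{walls}(c), one of the sets $I,J$
contains $1$ and $a+1$, and $c_1+c_{a+1}=m$. This includes the case $a=0$. Call
this set $L$. As $c_{a+1}\in\half\Z$, it follows from \eqref{range} and
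Lemma~\ref{walls}(a) that $0\le c_{a+1}\le m/2$.

If $c_{a+1}<m/2$, then $c_1>m/2$. Hence $a>0$, $\eps(c_{a+1})=1$ and
$\eps(c_1)=-1$. Since $x_{a+1}-c_{a+1}=-(x_1-c_1)$, we again obtain one of the
equations \eqref{cuts}.

So $c_1=c_{a+1}=m/2$. Then $L=I$ if $m$ is odd, and $L=J$ if $m$ is even. In
both cases $\#L\le a$ by hypothesis. On the other hand, $x_2,\dots,x_a$ lie
between $x_1$ and $x_{a+1}=m-x_1$, so they are at least as close to $m/2$ as
$x_1$ is. By Lemma~\ref{walls}(a),(b), all of $1,\dots,a+1$ belong to $L$. This
is a contradiction.

3. Suppose $x_{d-b}+x_d=0$. As before, one set $L\in\{I,J\}$ contains $d-b$ and
$d$, and we have $c_{d-b}+c_d=0$ and $0\le c_{d-b}\le m/2$. If $c_{d-b}>0$,
then $\eps(c_{d-b})=1$ and $\eps(c_d)=-1$, so $x$ satisfies one of the
equations \eqref{cuts}. If $c_{d-b}=0$, then $L=J$. Since $|x_p|\le|x_d|$ for
$p\ge d-b$, the set $J$ contains $d-b,\dots,d$. This contradicts $j\le b$.
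\end{proof}

For the converse statements, we need one invariant of $H^{i,j}$.

\begin{lem}\label{angle}
The least solid angle of $H^{i,j}$ at a vertex is $2^{\min(i,j)}$. If $j\le i$,
it is attained at $0$.
\end{lem}

\begin{proof}
The permutations of the first $i$ and of the last $j$ coordinates give a
dissection of $P$ into $i!\,j!$ copies of $H^{i,j}$. The copies containing a
vertex $z$ of $H^{i,j}$ come from the permutations that fix $z$, so they have
equal angles at $z$. Hence the angle of $H^{i,j}$ at $z$ is at least that of
$P$ divided by $i!\,j!$, with equality for $z=0$ and $z=(\half,\dots,\half)$.

The alcoves of $P$ at $0$ are indexed by the stabiliser of $0$ in $W'$. Thus
$P$ has angle $2^j\,i!\,j!$ at $0$, and so at every vertex of $Q$. Similarly,
it has angle $2^i\,i!\,j!$ at every vertex of $Q'$. At $v_l$, all
$2^{i+j}\,i!\,j!$ alcoves of $P$ meet, each with angle at least $1$.
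\end{proof}

\begin{thm}\label{main}
Let $S$ be a simplex of classical type of dimension $d\ge3$, and let $k\ge2$.
Then $S$ is a $k$-reptile if and only if $k=m^d$ for an integer $m$. For every
such $k$, the dissection can be chosen facet-to-facet.
\end{thm}

\begin{proof}
By Lemma~\ref{normalform}, we may assume that $S$ is an alcove of type
$\mathbf A_d$ with a vertex at $0$, or that $S=H^{i,j}$ with $j\le i$.

`$\Leftarrow$' \ In the first case, $mS$ is a union of alcoves of type
$\mathbf A_d$. In the second, apply Propositions~\ref{triang} and \ref{key}
with $(a,b)=(i,j)$. The number of pieces is
$\operatorname{vol}(mS)/\operatorname{vol}(S)=m^d$.

`$\Rightarrow$' \ Let $\lambda=k^{1/d}$, so that $\lambda S$ is dissected into
copies of $S$. It is enough to show that $\lambda$ is rational. Each facet of
$\lambda S$ is dissected into facets of tiles. In the first case, all facets of
$S$ have the same volume. Hence $\lambda^{d-1}$ and $\lambda=k/\lambda^{d-1}$
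are rational.

In the second case, the same argument and \eqref{volumes} give
$\lambda\in\Q(\sqrt2)$. Assume that $\lambda\notin\Q$. Its Galois conjugate is
another real $d$-th root of $k$, hence equals $-\lambda$. Therefore $d$ is even
and $\lambda^{d-1}\in\sqrt2\,\Q$. In the normalisation \eqref{volumes}, each
short facet of $\lambda S$ has volume in $\sqrt2\,\Q$. So it is composed
entirely of long facets of tiles.

Every tile containing $0$ has a vertex there. By Lemma~\ref{angle}, there is
only one such tile, and it fills the whole angle of $\lambda S$ at $0$. This
tile has a facet in each of the $d-1$ short facets $x_p=x_{p+1}$ of
$\lambda S$. As it has at most two long facets, $d\le3$. This is impossible,
because $d$ is even and $d\ge3$.
\end{proof}

\begin{cor}
Each of Maehara's simplices $H^i_d$ is an $m^d$-reptile for every $m\ge2$.
\end{cor}

We can also say when one of the simplices tiles another.

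\begin{prop}\label{mutual}
{\rm (a)} $H^{a,b}$ can be dissected into finitely many simplices similar to
$H^{i,j}$ if and only if $\min(i,j)\le\min(a,b)$. The pieces can then be chosen
congruent.

{\rm (b)} $H^{a,b}$ is similar to $H^{i,j}$ if and only if $\{a,b\}=\{i,j\}$.
Hence these simplices form $\lfloor(d+1)^2/4\rfloor$ similarity classes.
\end{prop}

\begin{proof}
(a) A piece at the least solid angle of $H^{a,b}$ has a vertex there, so
necessity follows from Lemma~\ref{angle}. For sufficiency, assume that $j\le i$
and use Proposition~\ref{key} with $m=2$.

(b) By \eqref{volumes}, $H^{0,0}$ is the only one of the simplices with more
than one facet whose volume is $\sqrt2$ times the least facet volume. For the
others, $d-1-i-j$ is the number of facets of twice the least volume. Together
with Lemma~\ref{angle}, this shows that the similarity class determines $i+j$
and $\min(i,j)$. The number of unordered pairs is
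$\sum_{s=0}^{d-1}(\lfloor s/2\rfloor+1)=\lfloor(d+1)^2/4\rfloor$.
\end{proof}

\begin{exs}
1. The simplices $H^{0,0}$, $H^{1,0}$ and $H^{1,1}$ are alcoves of types
$\mathbf C_d$, $\mathbf B_d$ and $\mathbf D_d$. For $d=3$, the only other class
is that of $H^{2,0}$.

2. The first case of the problem in \cite{KP} is $d=4$, $i=3$, $m=3$. Here the
cells are the pyramids over the facets of the unit cubes of $\Z^4$, with apex
at the centre of the cube. Orient the intervals $[0,1]$ and $[1,2]$ upwards and
$[2,3]$ downwards. Then $3H^3_4$ is a union of $81$ tiles.
\end{exs}

\section{Facet-to-facet tilings and their symmetries}\label{symm}

In this section, $j=0$, $i\ge3$ and $d\ge4i+2$. Write $H=H^{i,0}=H^i_d$. By
Proposition~\ref{triang}, $H$ tiles $\R^d$ facet-to-facet. We show that no such
tiling is very symmetric.

The vertices of $H$ are $u_r=e_1+\dots+e_r$ for $0\le r\le i$, and
$v_l=\half(e_1+\dots+e_l)$ for $i<l\le d$. Their distances are given by
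\begin{equation}\label{dist}
  4|u_r-u_s|^2=4|r-s|,\qquad 4|v_l-v_{l'}|^2=|l-l'|,\qquad 4|u_r-v_l|^2=l .
\end{equation}

\begin{lem}\label{extend}
Every isometry of a facet of $H$ onto a facet of $H$ is the restriction of an
element of $W'$.
\end{lem}

\begin{proof}
Given a facet, let $v_{l_0}$ be the last of the $v_l$ in it. Then
$l_0\ge d-1>4i$. By \eqref{dist}, the longest edges of the facet are exactly
those joining $v_{l_0}$ to the $u_r$, and there are at least three of them.
Hence an isometry between facets takes the vertices $u_r$ of the first onto the
vertices $u_r$ of the second. By \eqref{dist} again, it fixes each $v_l$ in its
domain and acts on the other vertices by $u_r\mapsto u_{\pm r+c}$ for some
$c\in\Z$.

The element $(x_1,\dots,x_i)\mapsto(1-x_i,\dots,1-x_1)$ of $W'$ preserves $H$
and takes $u_r$ to $u_{i-r}$. Composing with it, we may assume that the sign is
$+$. A facet contains at least $i$ of the vertices $u_0,\dots,u_i$, so
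$|c|\le1$. It remains to observe that the element
$(x_1,\dots,x_i)\mapsto(x_2,\dots,x_i,1-x_1)$ of $W'$ takes $u_r$ to $u_{r-1}$
for $r\ge1$ and fixes all $v_l$.
\end{proof}

\begin{prop}\label{rigid}
Let $\ct$ be a facet-to-facet tiling of\/ $\R^d$ by congruent copies of $H$,
one of which is $H$ itself. Then its symmetry group is contained in $\hW$. Each
cell $wP$ is a union of tiles, and exactly one main diagonal of the cube $wQ$
occurs as an edge of these tiles.
\end{prop}

\begin{proof}
Let $g$ be an isometry such that $gH$ and $H$ have a common facet $F$. By
Lemma~\ref{extend}, $g$ agrees on $g^{-1}F$ with some $w\in W'$. So $g=w$ or
$g=sw$, where $s$ is the reflection in the wall containing $F$. In both cases,
$g\in\hW$. Following a generic segment, we can join $H$ to any tile by a chain
of tiles in which neighbours share a facet. By induction, every isometry taking
$H$ to a tile lies in $\hW$. This proves the first assertion. Since
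$wH\subset wP$, it also shows that each cell is a union of tiles.

Exactly one edge of $H$ is a main diagonal of $Q$, namely $[u_0,u_i]$. The two
facets of $H$ that do not contain this edge are $x_1+x_{i+1}=1$ and
$x_i=x_{i+1}$, and they lie in the boundary of $P$. Hence two tiles of one cell
that share a facet have the same main diagonal. As the cell is convex, any two
of its tiles are joined by a chain of such neighbours.
\end{proof}

\begin{thm}\label{orbits}
Let $n\ge1$ and $d\ge8n+6$. In any facet-to-facet tiling of\/ $\R^d$ by
congruent copies of $H^{2n+1}_d$, the number of orbits of tiles under the
symmetry group is at least
\[
   2^{-2n-1}\sum_{s=0}^n\binom ds .
\]
\end{thm}

\begin{proof}
Put $i=2n+1$. We may assume that $H$ is a tile, so that the symmetry group
$\Gamma$ lies in $\hW$. For $T\subset\{1,\dots,d\}$, let $\tau_T\in\hW$ replace
$x_p$ by $1-x_p$ for all $p\in T$.

Suppose that $0<\#T<i$, and choose $I\supset T$ with $\#I=i$. A permutation of
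the coordinates takes $P$ to a cell whose cube is $[0,1]^I\times\{0\}$. The map
$\tau_T$ preserves this cell and moves every main diagonal of its cube. By
Proposition~\ref{rigid}, $\tau_T\notin\Gamma$.

We now argue as for the Hamming bound in coding theory. If $T\ne T'$ both have
at most $n$ elements, then $\tau_T\tau_{T'}=\tau_{T\triangle T'}\notin\Gamma$.
Since $\hW$ acts freely on the alcoves, the alcoves $\tau_T\ca$ with $\#T\le n$
lie in different $\Gamma$-orbits. On the other hand, each orbit of tiles
accounts for at most $2^i$ orbits of alcoves.
\end{proof}

\begin{cor}
Let $d\ge14$. The reptile simplex $H^3_d$ tiles $\R^d$ facet-to-facet, but no
such tiling is tile-transitive. For $n=\lfloor(d-6)/8\rfloor$, every
facet-to-facet tiling by $H^{2n+1}_d$ has more than $2^{n-1}$ orbits of tiles.
\end{cor}

\begin{proof}
For $n=1$, the bound of Theorem~\ref{orbits} is $(d+1)/8>1$. For the second
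assertion, use $\binom dn\ge(d/n)^n>8^n$.
\end{proof}

\begin{rem}
It is asked in \cite[Sect.\,1]{KP} whether some reptile polytope has no
tile-transitive tiling at all. The corollary answers only the facet-to-facet
version of this question. We do not know whether $H^3_d$, for $d\ge14$, has a
tile-transitive tiling that is not facet-to-facet.
\end{rem}

\section{A deformation in dimension four}\label{deform}

Let $d=4$. For $t>-\frac14$, let $S_t$ denote the simplex
\[
  H^{1,2}=\{x_1\ge x_2\ge x_3\ge x_4,\ \ x_1+x_2\le1,\ \ x_2+x_4\ge0\}
\]
with the Euclidean structure given by the positive definite form
$\sum x_p^2+t(\sum x_p)^2$. The dissections of Section~\ref{joins} use sign
changes of single coordinates, which are isometries only for $t=0$. We give
another dissection, using only translations, permutations of the coordinates
and $x\mapsto-x$. It stacks simplices in prisms, as in the space-filling
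constructions of Goldberg \cite{G} and Debrunner \cite{D}.

\begin{thm}\label{family}
For all $t>-\frac14$ and $m\ge2$, the simplex $S_t$ is an $m^4$-reptile. These
simplices are pairwise non-similar, and none of them is a Hill simplex.
\end{thm}

\begin{proof}
1. Let $\Pi_m$ be the prism $x_1\ge x_2\ge x_3\ge x_4\ge x_1-m$, and let
$\Pi=\Pi_1$. Define affine functions $x_p$ for all $p\in\Z$ by $x_{p+4}=x_p-1$.
Then $\Pi$ is the set where $x_p\ge x_{p+1}$ for all $p$. Put
\[
  f_p=x_p+x_{p+2},\qquad g_p=x_{p+1}+x_{p+2},\qquad h_p=x_p+x_{p+3}.
\]
Every function $x_p+x_q+n$ with $p\not\equiv q\pmod4$ and $n\in\Z$ is one of
these. Indeed, $n$ can be absorbed into an index, and replacing $(p,q)$ by
$(p\pm4,q\mp4)$ repeatedly gives $1\le|p-q|\le3$. In the interior of $\Pi$, we
have
\[
   f_p>g_p>f_{p+1},\qquad f_p>h_p>f_{p+1},
\]
whereas $h_p-g_p=(x_p-x_{p+1})-(x_{p+2}-x_{p+3})$ takes both signs.

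2. Write $[\varphi,\psi]$ for the set $\Pi\cap\{\varphi\le0\le\psi\}$. Since
$h_2=x_1+x_2-1$, we have $H^{1,2}=[h_2,f_2]$. The following substitutions
preserve $\Pi$ and are isometries for every $t$.
\begin{itemize}
\item $x_p\mapsto x_{p+1}$ raises the indices of $f,g,h$ by one.
\item $x_p\mapsto x_{p+2}+\half$ fixes $f_p$ and exchanges $g_p$ and $h_p$.
\item $x_p\mapsto-x_{-p}$ takes $f_p$ to $-f_{-p-2}$ and $g_p$ to $-g_{-p-3}$.
So it takes $[g_p,f_p]$ to $[f_{-p-2},g_{-p-3}]$.
\end{itemize}
Consequently, all the sets
\begin{equation}\label{slices}
  [g_p,f_p],\quad [h_p,f_p],\quad [f_{p+1},g_p],\quad [f_{p+1},h_p]
\end{equation}
are congruent to $S_t$.

3. We have $mH^{1,2}=\Pi_m\cap\{x_1+x_2-m\le0\le x_2+x_4\}$, and
$x_1+x_2-m<x_2+x_4$ in the interior of $\Pi_m$. The hyperplanes $x_p-x_q\in\Z$
cut $\Pi_m$ into prisms over alcoves of type $\mathbf A_3$. Each of these is
taken to $\Pi$ by a permutation of the coordinates followed by an integer
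translation. The part of $mH^{1,2}$ in it is then taken to $[\varphi,\psi]$,
where $\varphi,\psi$ are among the functions of step~1 and $\varphi<\psi$ in
the interior of $\Pi$.

In particular, $\{\varphi,\psi\}\ne\{g_p,h_p\}$ for all $p$. So both functions
occur in one chain
\[
  \dots>f_p>y_p>f_{p+1}>y_{p+1}>\cdots,\qquad y_p\in\{g_p,h_p\}.
\]
The zero sets of the members of this chain between $\psi$ and $\varphi$ cut
$[\varphi,\psi]$ into sets of the form \eqref{slices}. Thus $mS_t$ is dissected
into copies of $S_t$. Comparing volumes, there are $m^4$ of them.

4. For an inner product invariant under permutations of the coordinates, the
linear form $x_p-x_q$ is orthogonal to $\sum a_rx_r$ if and only if $a_p=a_q$.
It follows that each facet of a Hill simplex is non-orthogonal to at most two
others. But the facet $x_2+x_4=0$ of $S_t$ is non-orthogonal to all three
facets $x_p=x_{p+1}$. So $S_t$ is not a Hill simplex.

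Finally, the squared length of $\sum a_rx_r$ is
$\sum a_r^2-\frac{t}{1+4t}(\sum a_r)^2$, and all coefficients in
\eqref{relation} equal $1$ for $H^{1,2}$. Hence the three facets $x_p=x_{p+1}$
have a common volume, and each of the other two has $\sqrt{(1+2t)/(1+4t)}$
times this volume. This ratio determines $t$.
\end{proof}

\end{document}
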